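\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\motion}{motion}
\DeclareMathOperator{\tr}{tr}

\title{Short proofs of Kivva's theorems on the spectral gap and the motion of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kivva's theorem that a dominant distance forces spectral expansion in a distance-regular graph. The only inequality needed is the triangle inequality for angles. It shows that in every non-bipartite distance-regular graph of degree $k$ and diameter $d$, all non-principal eigenvalues have absolute value at most $k\cos\frac{\pi}{2d+1}$. This is sharp for every $d$.

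We also give a short self-contained proof of Kivva's application to automorphisms. If a primitive distance-regular graph with $n$ vertices and diameter $d\geq 3$ has a non-identity automorphism moving fewer than $n/(d^3+1)$ vertices, then it is geometric with smallest eigenvalue at least $-d$. Pyber and Skresanov obtained this with $n/(40d^5)$ and $-5d$.
\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of Kivva~\cite{Kivva} on the spectra of distance-regular graphs, together with his theorem on their automorphisms. In both cases the proof is shorter and the constants are better.

\subsection{Main results: Spectral expansion}

A connected $k$-regular graph is a \emph{spectral $\eta$-expander} if $|\theta|\leq (1-\eta)k$ for all its eigenvalues $\theta\neq k$. A distance $t$ is \emph{$(1-\epsilon)$-dominant} if it is realized by at least a $(1-\epsilon)$-fraction of the pairs of distinct vertices.

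\begin{theorem}[Kivva {\cite[Theorem 1.1]{Kivva}}]\label{thm:kivva}
For each $d\geq 2$ there are $\epsilon,\eta>0$ such that every distance-regular graph of diameter $d$ with a $(1-\epsilon)$-dominant distance is a spectral $\eta$-expander.
\end{theorem}

The dominant distance is needed only to exclude bipartite graphs. We prove the following stronger statement.

\begin{theorem}\label{thm:spectral}
Let $X$ be a non-bipartite distance-regular graph of degree $k$ and diameter $d\geq 2$. Then every eigenvalue $\theta\neq k$ of $X$ satisfies
\[ |\theta|\leq k\cos\frac{\pi}{2d+1}. \]
\end{theorem}

The cycle of length $2d+1$ attains this bound. Theorem~\ref{thm:kivva} follows with $\epsilon=1/4$ and $\eta=1-\cos\frac{\pi}{2d+1}\geq 2/(2d+1)^2$. For comparison, the value in~\cite{Kivva} is $\eta=\frac14 d^{-(1+\log_2 d)}$, and there $\epsilon$ tends to zero as $d$ grows. Both theorems are proved in Section~\ref{sec:spectral}.

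\subsection{Main results: Motion}

We write $\motion(X)$ for the least number of vertices moved by a non-identity automorphism of $X$, or $\infty$ if there is none. Babai~\cite{Babai14} showed that strongly regular graphs have linear motion, apart from explicit families. Kivva applied his spectral bound to reduce the analogous problem for primitive distance-regular graphs of fixed diameter to geometric graphs \cite[Theorem 1.6]{Kivva}. His theorem is the following one, with other constants $\gamma_d>0$ and $m_d$ in place of $1/(d^3+1)$ and $d$.

\begin{theorem}\label{thm:motion}
Let $X$ be a primitive distance-regular graph with $n$ vertices and diameter $d\geq 3$. Then either
\[ \motion(X)\geq \frac{n}{d^3+1}, \]
or $X$ is geometric and its smallest eigenvalue is at least $-d$.
\end{theorem}

The bound $-d$ cannot be improved: for $q\geq 3$ the Hamming graph $H(d,q)$ is primitive, has smallest eigenvalue $-d$, and has motion at most $2n/q$.

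Two auxiliary or supplementary results of~\cite{Kivva} are not treated here: the growth-induced tradeoff, which our proofs do not need, and the conditional result on imprimitive graphs.

\subsection{Earlier proofs}

Kivva's proof of Theorem~\ref{thm:kivva} iterates his tradeoff inequality for intersection numbers and then applies Ostrowski's perturbation theorem to the intersection matrix.

The simplest earlier route that we know combines two papers. Pyber and Skresanov \cite[Propositions 2.8 and 2.9]{PS} bound the edge expansion by a weighted count of geodesics, and use Cheeger's inequality to get $\theta\leq k(1-1/(8d^2))$ for $\theta\neq k$. Knox and Mohar \cite[Corollary 3.2]{KM} use fractional decompositions into shortest odd cycles to get $\theta\geq -k\cos(\pi/g)$, where $g$ is the odd girth. Thus, for negative eigenvalues, the bound in Theorem~\ref{thm:spectral} is due to Knox and Mohar, and only the proof is different.

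Pyber and Skresanov also simplified the proof of the motion theorem, obtaining $\gamma_d=1/(40d^5)$ and $m_d=5d$ \cite[Theorem 1.7]{PS}. Their proof combines their expansion bound with Babai's bound on distinguishing numbers in terms of the largest valency, Metsch's theorem, the Delsarte bound, and a theorem of Bang and Koolen.

\subsection{The main tools}

\subsubsection{Spectral tool}

We place the vertices on a unit sphere by the standard representation attached to an eigenvalue $\theta$ \cite[Section 4.4]{BCN}. If $\theta$ were close to $k$, all vertices would land close together, although they sum to zero. If $\theta$ were close to $-k$, each edge would join two almost antipodal points, which is impossible along a short odd cycle. One argument therefore handles both ends of the spectrum, without counting paths or cycles and without Cheeger's inequality.

Chaining along paths is a familiar way to bound eigenvalues, see~\cite{DS}, and the odd cycle argument is folklore for vector colorings. Qiao, Jing and Koolen~\cite{QJK} earlier restricted the same representation to a shortest odd cycle, followed by a much longer analysis.

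\subsubsection{Combinatorial and structural tools}

For Theorem~\ref{thm:motion} we follow Pyber and Skresanov in looking at a moved vertex $x$ with many fixed neighbors. Lemma~\ref{lem:cut}, which supplies $x$, is their version of a bound of Babai and Szegedy~\cite{BS}; we prove it by a short induction. We then use the same pair $x,\sigma(x)$, where $\sigma$ is the automorphism, both to bound $\lambda$ from below and to bound $\mu$ from above. The second bound comes from one double count for Babai's distinguishing numbers~\cite{Babai81}, which replaces the earlier case analyses.

The last step, from large $\lambda$ and small $\mu$ to a geometry, is the classical claw argument of Bose~\cite{Bose} and Bose and Laskar~\cite{BL}; see also~\cite{Godsil} and \cite[Propositions 9.8 and 9.9]{DKT}. We claim no novelty for it. In our range of parameters it is short enough to give in full, so Metsch's theorem is not needed.

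\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:spectral} contains the whole proof of Theorems~\ref{thm:kivva} and~\ref{thm:spectral}. Section~\ref{sec:motion} proves Theorem~\ref{thm:motion}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a distance-regular graph with vertex set $V$, $n$ vertices, degree $k$, diameter $d\geq 2$ and adjacency matrix $A$. We write $N(v)$ for the set of neighbors of $v$. We use only the following basic facts, see \cite[Section 4.1]{BCN}.

If $\dist(x,y)=h$, then the number $p^h_{ij}$ of vertices at distance $i$ from $x$ and $j$ from $y$ depends only on $h,i,j$. Consequently, if $A_i$ is the adjacency matrix of the distance-$i$ graph $X_i$, then the $(x,y)$ entry of any polynomial in $A_i$ depends only on $\dist(x,y)$. As usual,
\[ k_i=p^0_{ii},\qquad b_i=p^i_{1,i+1},\qquad c_i=p^i_{1,i-1},\qquad \lambda=p^1_{11},\qquad \mu=c_2. \]
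The numbers $c_i$ satisfy $1=c_1\leq c_2\leq\dots\leq c_d$.

The graph $X$ is \emph{primitive} if $X_1,\dots,X_d$ are all connected. A \emph{Delsarte clique} is a clique with $1-k/\theta_{\min}$ vertices, where $\theta_{\min}$ is the smallest eigenvalue. The graph is \emph{geometric} if its edges can be partitioned into Delsarte cliques.

\section{The spectral gap}\label{sec:spectral}

We first recall the standard representation.

\begin{lemma}\label{lem:rep}
Let $\theta\neq k$ be an eigenvalue of $X$. There are unit vectors $\hat x\in\mathbb{R}^n$, $x\in V$, such that $\sum_{x}\hat x=0$ and $\langle \hat x,\hat y\rangle=\theta/k$ whenever $x$ and $y$ are adjacent.
\end{lemma}

\begin{proof}
The orthogonal projection $E$ onto the $\theta$-eigenspace is a polynomial in $A$. So it has a constant value $e_0=\tr(E)/n>0$ on the diagonal and a constant value $e_1$ on the edges. A diagonal entry of $AE=\theta E$ gives $ke_1=\theta e_0$. Let $\hat x$ be column $x$ of $E/\sqrt{e_0}$. These vectors have Gram matrix $E/e_0$, since $E^TE=E$. They sum to zero, since the all-ones vector has eigenvalue $k\neq\theta$.
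\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Write $|\theta|=k\cos\alpha$ with $0\leq\alpha\leq\pi/2$, and take the vectors of Lemma~\ref{lem:rep}. Fix a vertex $v$. We show that $\alpha\geq\pi/(2d+1)$, using the triangle inequality for angles between unit vectors.

\medskip\noindent\textbf{Case 1: $\theta\geq 0$.} The vectors of adjacent vertices make the angle $\alpha$. Since all the vectors sum to zero, some $\hat y$ makes an obtuse angle with $\hat v$. A path of at most $d$ edges joins $v$ to $y$, so $d\alpha>\pi/2$.

\medskip\noindent\textbf{Case 2: $\theta<0$.} Now $\hat x$ and $-\hat y$ make the angle $\alpha$ for adjacent $x,y$. Since $X$ is not bipartite, some edge has both ends at the same distance from $v$. This gives a closed walk $v=x_0,x_1,\dots,x_g=v$ of odd length $g\leq 2d+1$. The sequence
\[ \hat x_0,\ -\hat x_1,\ \hat x_2,\ \dots,\ -\hat x_g \]
goes from $\hat v$ to $-\hat v$ in $g$ steps of angle $\alpha$, so $g\alpha\geq\pi$.
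\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kivva}]
Take $\epsilon=1/4$ and $\eta=1-\cos\frac{\pi}{2d+1}$. By Theorem~\ref{thm:spectral}, it suffices to check that a bipartite $X$ has no $3/4$-dominant distance. Such a graph has two parts of size $n/2\geq 2$, and the vertices at distance $t$ from a given vertex all lie in one part. So the fraction of pairs at distance $t$ is $k_t/(n-1)\leq n/(2n-2)\leq 2/3$.
\end{proof}

\begin{remark}
Kivva also proves a variant \cite[Theorem 3.12]{Kivva}: either $X$ is a spectral $\eta(d)$-expander, or $b_i,c_{i+1}\geq\varepsilon(d)k$ for some $0\leq i\leq d-1$. This follows too, with $\varepsilon(d)=1/2$. Indeed, if $X$ is bipartite, then $b_j+c_j=k$ for all $j$, and we take the largest $i$ with $b_i\geq k/2$.
\end{remark}

\section{Motion of primitive distance-regular graphs}\label{sec:motion}

In this section $d\geq 3$.

\subsection{Edges leaving a set}

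\begin{lemma}[cf.\ \cite{BS,PS}]\label{lem:cut}
Let $S\subseteq V$ have $sn>0$ elements. Then some vertex of $S$ has at least $(1-s)k/d$ neighbors outside $S$.
\end{lemma}

\begin{proof}
Let $f_i$ be the probability that a uniformly random ordered pair $(x,y)$ at distance $i$ has $x\in S$ and $y\notin S$. For $1\leq i<d$, choose $(x,y,z)$ uniformly among the triples with
\[ \dist(x,y)=i,\qquad \dist(y,z)=1,\qquad \dist(x,z)=i+1. \]
Each of the three pairs is uniform among the pairs at its distance, because the number of ways to complete it to a triple is an intersection number. If $(x,z)$ leaves $S$, then so does $(x,y)$ or $(y,z)$. Hence $f_{i+1}\leq f_i+f_1$, and so $f_i\leq df_1$ for all $i$. Averaging over all pairs in $V\times V$ gives $s(1-s)\leq df_1$. Thus the number of edges leaving $S$ is $nkf_1\geq |S|(1-s)k/d$.
\end{proof}

\subsection{Distinguishing numbers}

Following Babai~\cite{Babai81}, let $D(x,y)$ be the number of vertices $z$ with $\dist(x,z)\neq\dist(y,z)$. It satisfies the triangle inequality. It depends only on $i=\dist(x,y)$, so we write it as $D(i)$. The second inequality below is a case of \cite[Proposition 6.4]{Babai81}.

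\begin{lemma}\label{lem:dist}
If $X$ is primitive, then $\mu n/k\leq D(1)\leq d\cdot D(2)$.
\end{lemma}

\begin{proof}
Fix $x$, and count the pairs $(y,z)$ with $y\in N(x)$ and $\dist(y,z)<\dist(x,z)$. Each $y$ lies in $D(1)/2$ such pairs, since $p^1_{i,i-1}=p^1_{i-1,i}$. Each $z$ at distance $i\geq 1$ from $x$ lies in $c_i$ of them. Therefore
\[ \frac{kD(1)}{2}=\sum_{i=1}^d k_ic_i\geq\mu(n-k-1)\geq\frac{\mu n}{2}. \]
The last step holds because two vertices at distance $3$ have disjoint closed neighborhoods, so $n\geq 2(k+1)$.

The graph $X_2$ is connected. Distance in $X_2$ is a function of distance in $X$, since this is true of the entries of the powers of $A_2$. So it takes at most $d+1$ values, and $X_2$ has diameter at most $d$. Join the ends of an edge of $X$ by a shortest path in $X_2$. The triangle inequality gives $D(1)\leq d\cdot D(2)$.
\end{proof}

\subsection{From large $\lambda$ to a geometry}

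\begin{proposition}\label{prop:geom}
Suppose that $\lambda\geq d^2\mu$ and $k\leq(d+\frac13)\lambda$. Then $X$ is geometric and $\theta_{\min}\geq -d$.
\end{proposition}

\begin{proof}
Put $\ell=\lambda+1$, $m=\lceil k/\ell\rceil$ and $w=\ell-(d-1)\mu$. Note that $\ell>d^2\mu$. Call a maximal clique with at least $w+1$ vertices a \emph{line}. Fix a vertex $v$. For $y\in N(v)$, let $B_y$ be the set of vertices of $N(v)$ equal or adjacent to $y$. Then $|B_y|=\ell$, and $|B_y\cap B_z|\leq\mu$ for distinct non-adjacent $y,z$.

\medskip\noindent\textbf{Step 1.} \emph{Every maximal independent subset of $N(v)$ has $m$ elements, and $m\leq d$.}
Let $I\subseteq N(v)$ be independent of size $r\leq d+1$. Since $\binom{d+1}{2}\leq\frac23d^2$,
\[ k\geq\Big|\bigcup_{y\in I}B_y\Big|\geq r\ell-\binom r2\mu>\Big(r-\frac23\Big)\ell. \]
By the hypothesis on $k$, this rules out $r=d+1$. If $I$ is maximal, the sets $B_y$ with $y\in I$ cover $N(v)$. Then $(r-1)\ell<k\leq r\ell$, that is, $r=m$.

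\medskip\noindent\textbf{Step 2.} \emph{Every edge $vy$ lies in exactly one line.}
Extend $\{y\}$ to a maximal independent subset $I$ of $N(v)$. Let $P$ be the set of vertices of $B_y$ that lie in no $B_z$ with $z\in I\setminus\{y\}$. Then $y\in P$ and $|P|\geq\ell-(m-1)\mu\geq w$. Two non-adjacent vertices of $P$, together with $I\setminus\{y\}$, would form an independent set of size $m+1$. So $P\cup\{v\}$ is a clique, and it extends to a line.

Suppose that distinct lines $C$ and $C'$ contain $v$ and $y$. Both lie in $B_y\cup\{v\}$, so
\[ |C\cap C'|\geq 2(w+1)-(\ell+1)=\ell+1-2(d-1)\mu>\mu. \]
By maximality, $C\cup C'$ contains two non-adjacent vertices. Every vertex of $C\cap C'$ is a common neighbor of these two, a contradiction.

\medskip\noindent\textbf{Step 3.} \emph{The vertex $v$ lies on exactly $m$ lines.}
The lines through $v$ partition $N(v)$ into parts of size between $w$ and $\ell$. There are exactly $m$ parts, because
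\[ (m-1)\ell<k\leq m\ell<(m+1)\ell-(d^2-1)\mu\leq(m+1)w. \]

\medskip\noindent\textbf{Step 4.} \emph{We have $\theta_{\min}=-m$, and the lines are Delsarte cliques.}
Let $M$ be the vertex-line incidence matrix. By Steps 2 and 3, $MM^T=A+mI_n$. Each vertex is on $m$ lines and each line has more than $w>d\geq m$ vertices, so there are fewer than $n$ lines. Hence $MM^T$ is singular and positive semidefinite, which gives $\theta_{\min}=-m$. For a line $C$, Lemma~\ref{lem:rep} with $\theta=-m$ gives Delsarte's inequality
\[ 0\leq\Big\|\sum_{x\in C}\hat x\Big\|^2=|C|\Big(1-(|C|-1)\frac mk\Big),\qquad\text{that is,}\qquad |C|-1\leq\frac km. \]
The $m$ lines through any vertex cover its $k$ neighbors, so equality holds for every line.
\end{proof}

\subsection{Reduction to geometric graphs}

\begin{proof}[Proof of Theorem~\ref{thm:motion}]
Put $\gamma=1/(d^3+1)$, so that $(1-\gamma)/d=d^2\gamma$. Suppose that a non-identity automorphism $\sigma$ moves fewer than $\gamma n$ vertices. By Lemma~\ref{lem:cut}, some moved vertex $x$ has more than $d^2\gamma k$ fixed neighbors. These are also neighbors of $\sigma(x)$, so $i=\dist(x,\sigma(x))$ is $1$ or $2$. Every fixed vertex is equidistant from $x$ and $\sigma(x)$, so $D(i)<\gamma n$.

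If $i=2$, then $\mu>d^2\gamma k$, whereas Lemma~\ref{lem:dist} gives $\mu<d\gamma k$. Hence $i=1$. Now $\lambda>d^2\gamma k$, and Lemma~\ref{lem:dist} gives $\mu<\gamma k$. Therefore
\[ \lambda>d^2\mu\qquad\text{and}\qquad k<\frac{\lambda}{d^2\gamma}=\Big(d+\frac1{d^2}\Big)\lambda, \]
and Proposition~\ref{prop:geom} completes the proof.
\end{proof}

\end{document}
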